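\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Counting $G$-Extensions without Hilbert Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dummit bounded the number of $G$-extensions of a number field with bounded
discriminant in terms of the degrees of the primary invariants of $G$. His
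proof rests on a quantitative Hilbert irreducibility theorem, and hence on
the large sieve. We give a short elementary proof. For imprimitive groups it
is enough to notice that every field has many small generators. For
primitive groups we add one divisibility argument at the ramified primes.
The resulting exponent is never larger than Dummit's, and is smaller over
every base field other than $\QQ$.
\end{abstract}
\maketitle

\section{Overview}

A number field of small discriminant has a small generator, and that
generator can be recovered from the values of a few invariant polynomials at
its conjugates. Counting the possible values therefore bounds the number of
fields. Dummit \cite{Dummit} carried this out for an arbitrary proper
transitive group $G\subset S_n$, and improved on the direct count by a power
of the discriminant bound. That power saving is the deep part of his theorem.
Our purpose is to obtain it by elementary means.

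Section \ref{sec:background} fixes notation, reviews earlier work and states
the result. Section \ref{sec:invariants} records the two properties of
primary invariants that we need, and Section \ref{sec:proof} contains the
proof. We work out the smallest example in Section \ref{sec:example} and end
with a comparison of the two proofs.

\section{Notation and Background}\label{sec:background}

Fix a number field $K\subset\CC$ of degree $l$ and a transitive group
$G\subseteq S_n$. For a finite extension $L/K$, write $\OO_L$ for the ring of
integers, $D_L$ for the absolute discriminant, $\mathcal{D}_{L/K}$ for the
relative discriminant, and $\rr_L$ for the product of the prime ideals of
$\OO_K$ that ramify in $L$. The absolute norm is $\Nm$, and $\|\alpha\|$ is
the largest modulus of a conjugate of $\alpha$ over $\QQ$. Throughout,
$X\geq1$. Implied constants may depend on $K$, $G$, the chosen invariants and
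$\epsilon$, but not on $L$ or $X$.

Besides the basics of algebraic number theory, we use three textbook facts.
\begin{enumerate}
\item[(A)] If $[L:K]=n$, then $\Nm\mathcal{D}_{L/K}\ll(\Nm\rr_L)^{n-1}$.
Indeed, a prime $\mathfrak{P}$ with ramification index $e$ has exponent at
most $e-1+v_{\mathfrak{P}}(e)$ in the different
\cite[Theorem III.2.6]{Neukirch}, so $\mathcal{D}_{L/K}$ divides
$(n!)^n\,\rr_L^{\,n-1}$.
\item[(B)] (The divisor bound.) If $b\in\OO_K$ is nonzero and is divisible by
exactly $\omega$ prime ideals, then $A^{\omega}\ll\|b\|^{\epsilon}$ for any
fixed $A\geq1$ and $\epsilon>0$.
\item[(C)] (Schwartz-Zippel \cite{Schwartz}.) If $B_1,\dots,B_k\subset\CC$
are finite and nonempty, a nonzero polynomial $P$ has at most
$\deg(P)\prod_i|B_i|/\min_i|B_i|$ zeros in $B_1\times\cdots\times B_k$.
\end{enumerate}

\subsection{Extensions of a Given Degree}

The number of degree-$n$ extensions $L/K$ with $\Nm\mathcal{D}_{L/K}<X$ is
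expected to grow linearly in $X$. Schmidt \cite{Schmidt} showed that it is
$\ll X^{(n+2)/4}$ by counting minimal polynomials of small generators. For
large $n$ the exponent was greatly reduced by Ellenberg-Venkatesh \cite{EV},
Couveignes \cite{Couveignes} and Lemke Oliver-Thorne \cite{LOT}. For small
$n\geq6$ and $K=\QQ$ there are improvements in \cite{AGH,BSW}.

\subsection{Extensions with a Given Galois Closure}

\begin{defn}
An extension $L/K$ of degree $n$, with Galois closure $\hat{L}$, is a
\emph{$G$-extension} if its $K$-embeddings $\sigma_1,\dots,\sigma_n$ into
$\CC$ can be numbered so that $\mathrm{Gal}(\hat{L}/K)$ permutes them as $G$.
We write $N_{K,n}(X;G)$ for the number of $K$-isomorphism classes of
$G$-extensions with $\Nm\mathcal{D}_{L/K}<X$.
\end{defn}

Malle \cite{Malle} conjectured the order of growth of $N_{K,n}(X;G)$.
Generalizing \cite[Example 2.7]{EV}, Dummit proved the following upper bound.

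\begin{thm*}[Dummit \cite{Dummit}]
Let $G$ be a proper transitive subgroup of $S_n$, and let $t<n$ be an upper
bound for the index of every subgroup of $G$ strictly larger than a point
stabilizer. Let $f_1,\dots,f_n$ be primary invariants of $G$ with
$\deg(f_i)\leq i$, and put $d=\sum_{i=2}^n\deg(f_i)$. Then for every
$\epsilon>0$,
\[
N_{K,n}(X;G)\ll X^{\frac{d-1/l}{2(n-t)}+\epsilon}.
\]
\end{thm*}

Indices are integers, so nothing is lost by taking $t$ to be an integer, as
we do from now on. By Galois theory, the hypothesis on $t$ says that
$[M:K]\leq t$ whenever $K\subseteq M\subsetneq L$ and $L$ is a $G$-extension.

The term $-1/l$ is the power saving. To get it, Dummit uses a secondary
invariant to build an irreducible cover of affine space, and bounds the
integral points that lift to the cover by S.~D.~Cohen's quantitative Hilbert
irreducibility theorem \cite{Cohen}.

Stronger bounds have since been found for many groups. For primitive $G$,
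Bhargava \cite[Theorem 20]{Bhargava} combined Schmidt's method with Ekedahl's
geometric sieve \cite{Ekedahl,Bhargava-sieve} to obtain the exponent
$\frac{n+2}{4}-1+\frac{1}{\mathrm{ind}(G)}+\epsilon$ over $\QQ$. Here
$n-\mathrm{ind}(G)$ is the largest number of cycles of a nonidentity element
of $G$. Lemke Oliver \cite{LO} gave a version of this over any base field,
along with bounds in terms of invariants that need only be algebraically
independent. Chow-Dietmann \cite{CD} treated certain subgroups of $A_n$ by
the determinant method. We do not know of a second proof of Dummit's theorem
in its full generality.

\subsection{Outline of Results}

In Section \ref{sec:proof} we prove the following statement. Since
$1/l\leq1$, it contains Dummit's theorem.

\begin{mainthm}
Let $G$ and $t$ be as in Dummit's theorem, let $f_1,\dots,f_n$ be primary
invariants of $G$ with $\deg(f_1)=1$, and put $d=\sum_{i=2}^n\deg(f_i)$. Then
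for every number field $K$ and every $\epsilon>0$,
\[
N_{K,n}(X;G)\ll X^{\frac{d-1}{2(n-t)}+\epsilon}.
\]
\end{mainthm}

The proof has two steps.
\begin{enumerate}
\item Count all the small generators of each field, and divide by their
number. When $t\geq2$ this alone proves the theorem.
\item When $t=1$, show that the values of $n-1$ suitable invariants usually
leave few choices for the ramified primes, which in turn leave few choices
for the last invariant.
\end{enumerate}

Both ideas have precedents. Dividing by the number of small generators is
used, for example, by Anderson et al.\ \cite{AGH}. Step (2) is modeled on
Case III of Bhargava's proof of van der Waerden's conjecture \cite{Bhargava},
itself a form of Ekedahl's argument, in which all but one of the coefficients
of a polynomial nearly determine the ramified primes and then the last
coefficient. What we add is the observation that (1) disposes of all
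imprimitive groups, and a version of (2) for arbitrary invariants, in which
counting variables replaces Bhargava's computation with the discriminant and
the double discriminant.

\section{Primary Invariants}\label{sec:invariants}

Let $G$ act on $\CC[x]=\CC[x_1,\dots,x_n]$ by permuting the variables.
Homogeneous invariants $f_1,\dots,f_n$ of positive degree are \emph{primary}
if $\CC[x]^G$, or equivalently $\CC[x]$, is a finitely generated module over
$\CC[f_1,\dots,f_n]$.

First, \emph{we may assume that the $f_i$ have integer coefficients, without
changing their degrees.} By the graded Nakayama lemma, the $f_i$ are primary
exactly when the linear map $(u_i)\mapsto\sum u_if_i$ is onto the forms of
some degree. In that degree some maximal minor of the map is nonzero. Write
each $f_i$ as a linear combination of orbit sums of monomials. The minor is a
nonzero polynomial in the coefficients of these combinations, so it is also
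nonzero for some integer choice of them.

Now choose one $G$-extension $L$ in each isomorphism class, together with a
numbering of its embeddings that identifies $\mathrm{Gal}(\hat{L}/K)$ with
$G$. For $\alpha\in\OO_L$ and $f\in\ZZ[x]^G$, put
\[
\alpha_i=\sigma_i(\alpha),\qquad f(\alpha)=f(\alpha_1,\dots,\alpha_n).
\]
Since $g(\alpha_i)=\alpha_{g(i)}$ for $g\in G$, we have $f(\alpha)\in\OO_K$.
If $H\geq1$ and $\|\alpha\|\leq H$, then $\|f(\alpha)\|\ll H^{\deg(f)}$.

Second, \emph{each value of $(f_1(\alpha),\dots,f_n(\alpha))$ comes from
$O(1)$ pairs $(L,\alpha)$ with $L=K(\alpha)$.} This is because $x_1$ satisfies
a fixed monic equation over $\CC[f_1,\dots,f_n]$. The given values thus leave
$O(1)$ choices for $\alpha_1$, and $\alpha_1$ determines
$L\cong K(\alpha_1)$ and $\alpha=\sigma_1^{-1}(\alpha_1)$.

\section{Proof of the Counting Theorem}\label{sec:proof}

If $M$ is a number field of degree $m$, then $\OO_M$ is a lattice of covolume
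$2^{-r_2}|D_M|^{1/2}$ in $\RR^{r_1}\times\CC^{r_2}$, and $\|\cdot\|$ is the
maximum norm on that space. Distinct integers that are congruent modulo a
nonzero ideal $\mathfrak{a}$ are at distance at least
$(\Nm\mathfrak{a})^{1/m}$. The open balls of half that radius around them are
disjoint, so comparing volumes gives, for any $\beta_0\in\OO_M$,
\begin{equation}\label{eq:packing}
\#\{\beta\in\beta_0+\mathfrak{a}:\|\beta\|\leq R\}
\leq\left(1+\frac{2R}{(\Nm\mathfrak{a})^{1/m}}\right)^{m}.
\end{equation}
In particular, for $R\geq1$ at most $(3R)^m$ integers of $M$ have
$\|\beta\|\leq R$.

We first show that small generators are plentiful.

\begin{prop}\label{prop:generators}
Let $H=CX^{1/(2l(n-t))}$, where $C\geq1$ is large enough in terms of $K$ and
$n$. Every $G$-extension with $\Nm\mathcal{D}_{L/K}<X$ has at least $H^{lt}$
elements $\alpha\in\OO_L$ such that $\|\alpha\|\leq H$ and $L=K(\alpha)$.
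\end{prop}

\begin{proof}
We use Blichfeldt's averaging argument. A ball of radius $H/2$ in
$L\otimes\RR$ has volume at least $2^{-r_2}H^{ln}$, and
$|D_L|<|D_K|^nX$. Averaging over translates, we find such a ball containing
at least
\[
H^{ln}|D_L|^{-1/2}\geq C^{l(n-t)}|D_K|^{-n/2}\,H^{lt}
\]
points of $\OO_L$. Subtracting one of these points from each of them gives
equally many integers with $\|\alpha\|\leq H$.

There are at most $2^n$ fields $M$ with $K\subseteq M\subsetneq L$, since the
corresponding subgroups are unions of cosets of a point stabilizer. By
\eqref{eq:packing}, each contains at most $(3H)^{lt}$ of our integers. It
therefore suffices that $C^{l(n-t)}|D_K|^{-n/2}\geq2^n3^{lt}+1$.
\end{proof}

Next we show that any $n-1$ invariants detect the ramified primes.

\begin{lem}\label{lem:ramified}
Suppose that $G$ contains no transposition, and let
$h_2,\dots,h_n\in\ZZ[x]^G$. There is a nonzero polynomial $P$ with integer
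coefficients such that
\[
P(h_2(\alpha),\dots,h_n(\alpha))\equiv0\pmod{\rr_L}
\]
for every $G$-extension $L$ and every $\alpha\in\OO_L$.
\end{lem}

\begin{proof}
Each $g\neq1$ in $G$ has at most $n-2$ cycles, counting fixed points. Let
$I_g$ be the ideal of $\ZZ[x]$ generated by the differences $x_{g(i)}-x_i$.
Then $\ZZ[x]/I_g$ is a polynomial ring in at most $n-2$ variables, so any
$n-1$ of its elements are algebraically dependent. Hence
$P_g(h_2,\dots,h_n)\in I_g$ for some nonzero integer polynomial $P_g$. Take
$P=\prod_{g\neq1}P_g$.

If $\mathfrak{p}$ ramifies in $L$, choose a prime $\mathfrak{P}$ of $\hat{L}$
above it and an element $g\neq1$ of its inertia group. Then
$\alpha_{g(i)}\equiv\alpha_i\pmod{\mathfrak{P}}$ for all $i$, so
$P_g(h_2(\alpha),\dots,h_n(\alpha))$ lies in
$\mathfrak{P}\cap\OO_K=\mathfrak{p}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a proper transitive subgroup of $S_n$, and let $t<n$ be an upper
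bound for the index of every subgroup of $G$ strictly larger than a point
stabilizer. Let $f_1,\dots,f_n$ be primary invariants of $G$ with
$\deg(f_1)=1$, and put $d=\sum_{i=2}^n\deg(f_i)$. Then for every number field
$K$ and every $\epsilon>0$,
\[
N_{K,n}(X;G)\ll X^{\frac{d-1}{2(n-t)}+\epsilon}.
\]
\end{thm}

\begin{proof}
\emph{Step 1.} Take the $f_i$ to have integer coefficients, and consider all
pairs $(L,\alpha)$ as in Proposition \ref{prop:generators}. Since
$\|f_i(\alpha)\|\ll H^{\deg(f_i)}$, the vector
$(f_1(\alpha),\dots,f_n(\alpha))$ takes $\ll H^{l(d+1)}$ values by
\eqref{eq:packing}. Each value comes from $O(1)$ pairs, and each field occurs
in at least $H^{lt}$ pairs. Thus
\begin{equation}\label{eq:first}
N_{K,n}(X;G)\ll H^{l(d+1-t)}\ll X^{\frac{d+1-t}{2(n-t)}}.
\end{equation}
This proves the theorem when $t\geq2$.

\smallskip
\emph{Step 2.} Let $t=1$, so that $G$ is primitive. Then, as Jordan observed,
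$G$ contains no transposition. Otherwise the $G$-invariant equivalence
relation ``$i=j$ or $(i\,j)\in G$'' would have a single class, and $G$ would
be $S_n$.

By (A), a field with $\Nm\rr_L<H^l$ has
$\Nm\mathcal{D}_{L/K}\ll H^{l(n-1)}\ll X^{1/2}$. By \eqref{eq:first} there
are $\ll X^{d/(4(n-1))}$ such fields, which is acceptable because
$d/2\leq d-1$. So we keep only the pairs with $\Nm\rr_L\geq H^l$. It is
enough to show that there are $\ll H^{ld+\epsilon}$ of them, since dividing
by $H^l$ then gives the stated bound.

Let $Q$ be the polynomial that Lemma \ref{lem:ramified} attaches to
$f_2,\dots,f_n$. Choose $c=(c_2,\dots,c_n)\in\ZZ^{n-1}$ at which the
top-degree homogeneous part of $Q$ takes a value $a\neq0$. Put
$h_i=f_i-c_if_1$, and let $P$ be the polynomial that Lemma \ref{lem:ramified}
attaches to $h_2,\dots,h_n$. To a pair $(L,\alpha)$ associate
\[
s=f_1(\alpha),\qquad y=(y_2,\dots,y_n)=(h_2(\alpha),\dots,h_n(\alpha)).
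\]
Then $(f_1(\alpha),\dots,f_n(\alpha))=(s,\,y+sc)$, so it suffices to count the
possible $(s,y)$. They satisfy
\[
\|s\|\ll H,\qquad\|y_i\|\ll H^{\deg(f_i)},\qquad
P(y)\equiv Q(y+sc)\equiv0\pmod{\rr_L}.
\]

By (C) and \eqref{eq:packing}, there are $\ll H^{l(d-1)}$ vectors $y$ with
$P(y)=0$. With $\ll H^l$ choices of $s$ for each, they contribute
$\ll H^{ld}$.

Now fix one of the $\ll H^{ld}$ vectors $y$ with $P(y)\neq0$, and let $\omega$
be the number of prime ideals dividing $P(y)$. The squarefree ideal $\rr_L$
divides $P(y)$, so there are at most $2^{\omega}$ choices for it. As a
polynomial in $s$, $Q(y+sc)$ has degree $\deg(Q)$ and leading coefficient $a$.
Modulo a prime $\mathfrak{p}$ it therefore has at most $\deg(Q)$ roots if
$\mathfrak{p}\nmid a$, and at most $\Nm\mathfrak{p}\leq|a|^l$ roots if
$\mathfrak{p}\mid a$. With $A=\max(\deg(Q),|a|^l)$, it follows that $s$ lies in
one of at most $A^{\omega}$ classes modulo $\rr_L$. Since $\Nm\rr_L\geq H^l$,
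each class contains $O(1)$ possible values of $s$, by \eqref{eq:packing}.
Finally $\|P(y)\|\ll H^{O(1)}$, so by (B) the number of choices for $s$ is
$\ll(2A)^{\omega}\ll H^{\epsilon}$.

Altogether there are $\ll H^{ld+\epsilon}$ possible $(s,y)$, as required.
\end{proof}

\begin{rem*}
For $t\geq2$ the bound \eqref{eq:first} has no $\epsilon$, and for $t\geq3$ its
exponent is smaller than Dummit's even over $\QQ$. Step 1 also applies to
$G=S_n$, where $t=1$ and the elementary symmetric polynomials give Schmidt's
exponent $(n+2)/4$.
\end{rem*}

\section{A Worked Example: $A_3$ in $S_3$}\label{sec:example}

For $G=A_3$ the polynomials of Step 2 can be found by hand. Let $f_1,f_2,f_3$
be the elementary symmetric polynomials. Both nonidentity elements of $G$
identify all three variables with a single variable $z$, and the $f_i$ become
$3z$, $3z^2$ and $z^3$. So we may take
\[
Q=y_2^3-27y_3^2,\qquad c=(1,0).
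\]
The invariants $h_2=f_2-f_1$ and $h_3=f_3$ become $3z^2-3z$ and $z^3$, and
eliminating $z$ gives
\[
P=y_2^3-27y_3(y_3-y_2-1).
\]
For instance, let $K=\QQ$ and let $\alpha$ be a root of $x^3+x^2-2x-1$. Then
$y=(-1,1)$ and $P(y)=-28$. From $y$ alone we learn that no prime other than
$2$ and $7$ can ramify. In fact $\rr_L=(7)$, and the trace $s=-1$ is one of the
solutions of
\[
Q(y+sc)=(s-1)^3-27\equiv0\pmod 7.
\]

\section{Closing Remarks}

The proof in \cite{Dummit} uses Minkowski's second theorem, a trace-zero
normalization, secondary invariants, and a tiling of a skew box by cubes. Its
main input is Cohen's theorem, applied uniformly over translates of a cube,
which depends in turn on the large sieve and on estimates for points on
varieties over finite fields. None of these is needed above. The geometry of
numbers is reduced to two volume comparisons, and the only analytic estimate
is the divisor bound.

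Dummit lists two sources of loss in his method that concern us here: each
field has many generators, and subfields force the generator to be larger.
Proposition \ref{prop:generators} plays these against each other. The larger
radius needed to escape the subfields guarantees more generators, and for
$t\geq2$ that gain is already at least as large as the gain from Hilbert
irreducibility.

The exponents remain far from Malle's predictions, and we claim no records
for individual groups. For those, see \cite{Bhargava,CD,LO}.

\end{document}
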